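# The concentration point in the three-dimensional Brezis–Nirenberg problem on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^3$ be bounded and convex, with first Dirichlet eigenvalue $\lambda_1$ and Brezis–Nirenberg threshold $\lambda^*$. Just above the threshold, minimizers concentrate at a zero of the Robin function of $-\Delta-\lambda^*$. We prove that if $\lambda^*\le\frac3{10}\lambda_1$, then there is exactly one such zero, and it is non-degenerate. No symmetry is assumed. On every bounded convex domain we show that the Robin function of $-\Delta-\mu$ has positive definite Hessian for all $\mu\le\frac15\lambda_1$. In that range it also satisfies a Brunn–Minkowski inequality, in which $\frac15$ cannot be replaced by any number above $\frac14$. The case $\lambda^*>\frac3{10}\lambda_1$ is left open.

## 1. Introduction and main results

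### 1.1. Setting of the problem

For a bounded open set $\Omega\subset\mathbb R^3$ and a bounded function $a$, consider
$$
S(a)=\inf_{0\not\equiv u\in H^1_0(\Omega)}\frac{\int_\Omega(|\nabla u|^2+au^2)\,dx}{(\int_\Omega u^6\,dx)^{1/3}},
$$
and let $S$ be the Sobolev constant. Brezis and Nirenberg [BN] discovered that $S(-\mu)=S$ for small constants $\mu>0$, and that $S(-\mu)<S$ once $\mu$ exceeds a threshold $\lambda^*\in(0,\lambda_1)$.

The threshold is governed by a linear object. For $\mu<\lambda_1$, let $G_\mu$ be the Dirichlet Green's function of $-\Delta-\mu$, normalized so that its singularity is $|x-y|^{-1}$. The *Robin function* is
$$
\phi_\mu(x)=\lim_{y\to x}\Big(\frac1{|x-y|}-G_\mu(x,y)\Big).
$$
(In the notation of [FKK1] this is $\phi_a$ with $a=-\mu$.) It is smooth in $\Omega$ and strictly decreasing in $\mu$. By results of Brezis [Br] and Druet [Dr], on a smooth domain $\lambda^*$ is the unique number with
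$$
\min_\Omega\phi_{\lambda^*}=0 .
$$
On a non-smooth convex domain we take this as the definition of $\lambda^*$. We set
$$
\mathcal N=\{x\in\Omega:\ \phi_{\lambda^*}(x)=0\}.
$$

Frank, König and Kovařík [FKK1] computed the asymptotics of $S(-\lambda^*+\epsilon V)$ and showed that almost minimizers concentrate at a point of $\mathcal N$, selected by a secondary maximization problem. Their later proof of a conjecture of Brezis and Peletier [FKK2] assumes that points of $\mathcal N$ are non-degenerate critical points of $\phi_{\lambda^*}$. These works leave the structure of $\mathcal N$ undetermined. On a convex domain one expects a single non-degenerate point.

The corresponding statement for $\mu=0$, which is the relevant one in dimensions four and higher, is the strict convexity of the Robin function of the Laplacian [CF, CT]. In dimension three the relevant value $\mu=\lambda^*$ is positive, and this is the sign for which the classical convexity arguments fail.

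### 1.2. Main results

Throughout, $\Omega\subset\mathbb R^3$ is open, bounded and convex.

**Theorem 1.1.** *Let $0<\mu\le\frac3{10}\lambda_1$. Then the set $\{\phi_\mu\le0\}$ is convex. It contains at most one critical point of $\phi_\mu$, and at such a point the Hessian is positive definite.*

*In particular, if $\lambda^*\le\frac3{10}\lambda_1$, then $\mathcal N$ consists of one point $x_0$, and $D^2\phi_{\lambda^*}(x_0)>0$.*

For a ball, $\lambda^*=\frac14\lambda_1$. The following explicit class of domains, which need not be smooth or symmetric, satisfies the hypothesis.

**Example 1.2.** Suppose that $\Omega$ contains a ball $B_r$ with $|\Omega|\le1.3\,|B_r|$. Domain monotonicity gives $\lambda^*\le\pi^2/(4r^2)$. The Faber–Krahn inequality gives $\lambda_1\ge1.3^{-2/3}\pi^2r^{-2}\ge\frac56\pi^2r^{-2}$. Hence $\lambda^*\le\frac3{10}\lambda_1$.

Combining Theorem 1.1 with the main theorems of [FKK1] gives the following.

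**Corollary 1.3.** *Let $\partial\Omega$ be $C^2$, let $\lambda^*\le\frac3{10}\lambda_1$ and let $V\in L^\infty(\Omega)$. Put $Q=\int_\Omega V(y)\,G_{\lambda^*}(x_0,y)^2\,dy$. If $Q<0$, then*
$$
\lim_{\epsilon\to0+}\frac{S(-\lambda^*+\epsilon V)-S}{\epsilon^2}=-\Big(\frac3S\Big)^{1/2}\frac{Q^2}{8\pi^2\lambda^*},
$$
*and every family of almost minimizers in the sense of [FKK1] concentrates at $x_0$. In particular, the concentration point does not depend on $V$. If $Q>0$, then $S(-\lambda^*+\epsilon V)=S$ for small $\epsilon>0$.*

For smaller $\mu$ we obtain more, with no condition on the convex domain.

**Theorem 1.4.** *If $\mu\le\frac15\lambda_1$, then $D^2\phi_\mu>0$ everywhere in $\Omega$. Consequently $\phi_\mu$ has exactly one critical point, which is a non-degenerate global minimum.*

**Theorem 1.5.** *Let $\Omega_0,\Omega_1$ be bounded convex open sets and let $x_i\in\Omega_i$. For $\tau\in[0,1]$ put*
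$$
\Omega_\tau=(1-\tau)\Omega_0+\tau\Omega_1,\qquad x_\tau=(1-\tau)x_0+\tau x_1 .
$$
*If $\mu\le\frac15\inf_\tau\lambda_1(\Omega_\tau)$, then $\tau\mapsto\phi_\mu^{\Omega_\tau}(x_\tau)$ is convex. This is false if $\frac15$ is replaced by a number greater than $\frac14$.*

**Remark 1.6.** The lowest eigenvalue $E_\alpha(x)$ of the Dirichlet Laplacian with a point interaction of strength $\alpha$ at $x$ is the solution $\mu<\lambda_1$ of $\phi_\mu(x)=-4\pi\alpha$. Exner and Mantile [EM] studied the position $x$ that minimizes it. If $\mu=\min E_\alpha$, the optimal positions are exactly the minimum points of $\phi_\mu$. So by Theorem 1.4 the optimal position is unique whenever $\min E_\alpha\le\frac15\lambda_1$. Theorem 1.1 concerns $\alpha=0$.

### 1.3. Method, earlier work and limitations

For $\mu=0$, strict convexity of the Robin function is due to Caffarelli and Friedman [CF] in the plane and to Cardaliaguet and Tahraoui [CT] in higher dimensions. Berndtsson [Be] gave another proof. Liang and Wang [LW] recently treated spectral powers of the Dirichlet Laplacian.

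Borell [Bo1, Bo2] proved concavity properties of Green's functions and heat kernels, including a joint convexity in the position and the square root of time. His results cover constant potentials of the favourable sign, $\mu\le0$. His joint convexity, Lemma 2.2(a) below, is our starting point.

We write $\phi_\mu$ as a mixture over time of log-concave functions of $x$. Its second derivative is then a positive term minus the square of a first derivative. We compare the two by a duality argument of the kind used for the Brascamp–Lieb inequality [BL]. After integration by parts, the unknown second derivatives disappear and only a one-dimensional Hardy-type form remains. The factor $e^{\mu t}$ contributes a negative term to this form, which is controlled by the decay rate $\lambda_1$ of the heat kernel. This gives Theorems 1.4 and 1.5.

The example of the ball shows that this argument cannot get beyond $\frac14\lambda_1$. To prove Theorem 1.1 we use three further facts:

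- only directions in which $\phi_\mu$ is stationary matter, which provides a Lagrange multiplier;
- the condition $\phi_\mu\le0$ forces short Brownian loops to stay in $\Omega$ with probability above $\frac12$;
- for such loops, Ehrhard's inequality [Eh] is much stronger than log-concavity.

These results fall short of the full expected statement. The hypothesis of Theorem 1.1 is a real restriction. On the midplane of a slab of width $w$, the method of images gives $\phi_\mu=\frac2w\log(2\cos(\sqrt\mu\,w/2))$. There $\lambda^*=\frac49\lambda_1$, so very flat domains are not covered. Also, we prove uniqueness of the concentration point, not of the minimizers.

### 1.4. Notation

For functions of $(s,\tau)$, a prime denotes $\partial_s$ and a dot denotes $\partial_\tau$. We write $\Phi$ for the standard normal distribution function, and
$$
m(s)=s^{-2}e^{\mu s^2},\qquad b(s)=2-2\mu s^2,\qquad\text{so that}\quad sm'=-bm .
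$$

## 2. The heat kernel on the diagonal

### 2.1. A formula for the Robin function

Let $p(t,x,y)$ be the Dirichlet heat kernel of $\Omega$, and set
$$
P(s,x)=(4\pi s^2)^{3/2}\,p(s^2,x,x),\qquad Y=1-P,\qquad L=-\log P .
$$
Let $\beta$ be the Brownian bridge from $0$ to $0$ on $[0,1]$ associated with $\Delta$. Put
$$
R(x)=\sup\{s>0:\ x+s\beta([0,1])\subset\Omega\}.
$$
By Brownian scaling and convexity of $\Omega$,
$$
P(s,x)=\mathbb P(R(x)>s).\tag{2.1}
$$
For each path, $R$ is a concave function of $x$.

**Lemma 2.1.** *For $\mu<\lambda_1$,*
$$
\sqrt\pi\,\phi_\mu(x)=\int_0^\infty\big(s^{-2}-m(s)P(s,x)\big)\,ds .\tag{2.2}
$$
*Moreover, $\phi_\mu(x)\to+\infty$ as $x\to\partial\Omega$.*

*Proof.* If $p_0$ is the free heat kernel, then
$$
|x-y|^{-1}-G_\mu(x,y)=4\pi\int_0^\infty(p_0-e^{\mu t}p)\,dt .
$$
For $y$ near $x$ and $t\le1$, the integrand is $O(t^{-1/2})$. For $t\ge1$ it is $O(t^{-3/2})$. Letting $y\to x$ and substituting $t=s^2$ gives (2.2).

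Comparison with a supporting half-space gives $P\le1-e^{-d^2/s^2}$, where $d=\operatorname{dist}(x,\partial\Omega)$. Hence $P\to0$ as $x\to\partial\Omega$. We also have $P\le1$, and $P\le s^3e^{-\lambda_1(s^2-1)}$ for $s\ge1$. So the integrand in (2.2) has an integrable lower bound independent of $x$, and Fatou's lemma gives the second assertion. ∎

### 2.2. Auxiliary facts

Let $(\Omega_\tau,x_\tau)$ be as in Theorem 1.5, and put $\Lambda=\inf_\tau\lambda_1(\Omega_\tau)$. We regard $P,Y,L$ as functions of $(s,\tau)$. This includes the case of a fixed domain and $x_\tau=x+\tau e$.

**Lemma 2.2.**

(a) *$sL$ is convex in $(s,\tau)$.*

(b) *$L'\ge0$ and $sL'\ge2\Lambda s^2-3$.*

(c) *$0\le L\le C\omega(s)$, where $\omega(s)=e^{-c_0/s^2}$ for $s\le1$ and $\omega(s)=s^2$ for $s>1$. The constants $C,c_0>0$ do not depend on $\tau$.*

(d) *The set $\{P>\frac12\}$ is convex, and $sY$ is convex on it.*

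*Proof.* Ehrhard's inequality [Eh] states that, for a Gaussian measure $\gamma$, convex sets $A_0,A_1$ and $\theta\in[0,1]$,
$$
\Phi^{-1}\big(\gamma((1-\theta)A_0+\theta A_1)\big)\ge(1-\theta)\,\Phi^{-1}(\gamma(A_0))+\theta\,\Phi^{-1}(\gamma(A_1)).
$$
Let $A(s,\tau)$ be the set of paths with $x_\tau+s\beta\subset\overline{\Omega_\tau}$. If $(s,\tau)=(1-t)(s_0,\tau_0)+t(s_1,\tau_1)$, then
$$
sA(s,\tau)\supset(1-t)\,s_0A(s_0,\tau_0)+t\,s_1A(s_1,\tau_1).
$$
Impose the constraint at finitely many times, apply Ehrhard's inequality with $\theta=ts_1/s$, and refine the set of times. This shows that $\Psi=s\,\Phi^{-1}(P)$ is concave in $(s,\tau)$.

If $g$ is convex and non-increasing, it follows that $s\,g(\Psi/s)$ is convex. The choice $g=-\log\Phi$ gives (a). The choice $g=1-\Phi$, which is convex on $(0,\infty)$, gives (d), since $\{P>\frac12\}=\{\Psi>0\}$.

The first inequality in (b) follows from (2.1). The second says that $e^{\Lambda t}p(t,x,x)$ is non-increasing, which follows from the eigenfunction expansion. For (c), compare with a cube of fixed size centred at $x_\tau$ and contained in $\Omega_\tau$. ∎

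We call a smooth function $L$ on $(0,\infty)\times J$, with $J$ an open interval, *admissible* if it satisfies (a), (b) and (c). We then put $P=e^{-L}$, $Y=1-P$ and
$$
\nu=mP,\qquad \mathcal I(\tau)=\int_0^\infty(s^{-2}-\nu)\,ds .
$$
Convexity in $\tau$ bounds $|\dot L|$ by a multiple of $\sup_\tau L$. Convexity in $s$ gives $sL'(s)\le2L(2s)$. Thus, locally uniformly in $\tau$ and with a smaller $c_0$,
$$
|\dot L|+sL'\le C\omega(s).\tag{2.3}
$$
By (b), for $r\ge s$,
$$
\nu(r)\le\nu(s)\,\frac rs\,e^{-(\Lambda-\mu)(r^2-s^2)}.\tag{2.4}
$$

**Lemma 2.3.** *Let $\Omega$ be fixed and $x_\tau=x+\tau e$ with $e\ne0$. Then $\ddot L(s,0)>0$ for all large $s$.*

*Proof.* Let $\varphi_1>0$ be the first eigenfunction and $v=-\log\varphi_1$. The eigenfunction expansion gives $\ddot L(s,0)\to2\,\partial_e^2v(x)$ as $s\to\infty$.

The function $v$ is convex [BL] and solves $\Delta v=\lambda_1+|\nabla v|^2$. By the constant rank theorem of Korevaar and Lewis [KL], the rank of $D^2v$ is constant in $\Omega$. Since $v\to\infty$ at the boundary, $v-|x|^2$ has an interior minimum, where $D^2v$ has full rank. Hence $D^2v>0$ throughout $\Omega$. ∎

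## 3. Lower bounds on the second derivative

In this section $L$ is admissible and $\mu<\Lambda$.

**Lemma 3.1.** *The function $\mathcal I$ is $C^1$, with $\dot{\mathcal I}=\int_0^\infty m\dot Y\,ds=\int_0^\infty\nu\dot L\,ds$. The lower derivative of $\dot{\mathcal I}$ is at least*
$$
\int_0^\infty m\ddot Y\,ds=\int_0^\infty\nu\,(\ddot L-\dot L^2)\,ds\in(-\infty,\infty].
$$

*Proof.* By (2.3) and (2.4), $\nu|\dot L|$ and $\nu\dot L^2$ have an integrable majorant, locally uniformly in $\tau$. This gives the formula for $\dot{\mathcal I}$. Since $\ddot L\ge0$, Fatou's lemma applies to the difference quotients of $\dot{\mathcal I}$. ∎

From now on $\tau$ is fixed. If $sf$ is smooth and convex near $(s,\tau)$, we evaluate its Hessian on the vector $(-s\eta,1)$ and divide by $s$. This gives, for every $\eta\in\mathbb R$,
$$
\ddot f\ \ge\ 2\eta\,(s\dot f)'-\eta^2\,(s^2f')'.\tag{3.1}
$$
For a function $\eta$ of $s$, define
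$$
A\eta=-\frac{s(\nu\eta)'}{\nu}=-s\eta'+(b+sL')\eta .
$$
The next lemma is the basis of all our estimates. The second derivative $L''$ does not appear on its right side.

**Lemma 3.2.** *For $0<s_1<s_2<\infty$ and $\eta\in C^1[s_1,s_2]$,*
$$
\begin{aligned}
\int_{s_1}^{s_2}\nu(\ddot L-\dot L^2)\,ds\ \ge{}&\Big[\nu s\big(2\eta\dot L-sL'\eta^2-b\eta^2\big)\Big]_{s_1}^{s_2}\\
&+\int_{s_1}^{s_2}\nu\Big(s^2\eta'^2+(2-6\mu s^2)\eta^2-(\dot L-A\eta)^2\Big)\,ds .
\end{aligned}
$$

*Proof.* Multiply (3.1), with $f=L$, by $\nu$ and integrate by parts. We get
$$
\int\nu(\ddot L-\dot L^2)\ge\Big[\nu s(2\eta\dot L-sL'\eta^2)\Big]+\int\Big(\nu\,(2\dot L\,A\eta-\dot L^2)+s^2L'(\nu\eta^2)'\Big).
$$
Here $2\dot L\,A\eta-\dot L^2=(A\eta)^2-(\dot L-A\eta)^2$. Using $s\nu'=-(b+sL')\nu$, we compute
$$
\begin{aligned}
\nu(A\eta)^2+s^2L'(\nu\eta^2)'&=\nu\big(s^2\eta'^2-2sb\eta\eta'+b(b+sL')\eta^2\big)\\
&=\nu\big(s^2\eta'^2+(sb)'\eta^2\big)-(\nu sb\eta^2)'.
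\end{aligned}
$$
Since $(sb)'=2-6\mu s^2$, the lemma follows. ∎

We bound the quadratic form in Lemma 3.2 by the usual ground state substitution. Put
$$
W=L-\mu s^2,\qquad\text{so that}\quad s^2\nu=e^{-W}.
$$

**Lemma 3.3.** *If $y$ is Lipschitz and $\zeta$ is $C^1$ on $[s_1,s_2]$, then*
$$
\int_{s_1}^{s_2}\nu s^2\zeta'^2\,ds\ge\big[\nu sy\zeta^2\big]_{s_1}^{s_2}+\int_{s_1}^{s_2}\nu\,\big(y-y^2-sy'+y\,sW'\big)\zeta^2\,ds .
$$
*If $y=s\zeta_0'/\zeta_0$ with $\zeta_0>0$, the expression in parentheses equals $s^2(-\zeta_0''+W'\zeta_0')/\zeta_0$.*

*Proof.* Expand $\int\nu(s\zeta'-y\zeta)^2\ge0$ and integrate the mixed term by parts. The last assertion is a direct computation. ∎

## 4. Convexity of the Robin function

### 4.1. The estimate for admissible functions

**Proposition 4.1.** *Let $L$ be admissible and $\mu\le\Lambda/5$. Define*
$$
\eta(s)=\frac1{\nu(s)}\int_s^\infty\nu(r)\dot L(r)\,\frac{dr}r .
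$$
*Then*
$$
\int_0^\infty\nu(\ddot L-\dot L^2)\,ds\ge\frac1{60}\int_0^\infty\nu\eta^2\,ds .
$$
*In particular, $\mathcal I$ is convex.*

*Proof.* We have $A\eta=\dot L$. By (2.3) and (2.4), $\eta$ is bounded at infinity and $\eta=O(s^2)$ at zero. So the boundary terms in Lemma 3.2 vanish as $s_1\to0$ and $s_2\to\infty$, and
$$
\int_0^\infty\nu(\ddot L-\dot L^2)\,ds\ge\int_0^\infty\nu\big(s^2\eta'^2+(2-6\mu s^2)\eta^2\big)\,ds .\tag{4.1}
$$
This proves the claim if $\mu\le0$.

Let $\mu>0$ and put $\sigma=\mu s^2$. By Lemma 2.2(b),
$$
sW'\ge\max\{-2\sigma,\ 8\sigma-3\}.
$$
We apply Lemma 3.3 with the positive, bounded, locally Lipschitz function
$$
y=\begin{cases}1-\dfrac\sigma2,&\sigma\le\frac3{10},\\[2mm]\dfrac34+\dfrac3{100\,\sigma},&\sigma\ge\frac3{10}.\end{cases}
$$
Its boundary terms also vanish. It remains to bound from below
$$
h=y-y^2-sy'+y\,sW'+2-6\sigma .
$$
For $\sigma\le\frac3{10}$ we use $sW'\ge-2\sigma$ and find
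$$
h\ge2-\tfrac{13}2\sigma+\tfrac34\sigma^2\ge0.1175 .
$$
For $\sigma\ge\frac3{10}$ we use $sW'\ge8\sigma-3$ and find
$$
h\ge-\frac1{16}+\frac6{25}-\frac9{200\,\sigma}-\frac9{10^4\sigma^2}\ge0.0175>\frac1{60}.
$$
Together with (4.1), this proves the inequality. Convexity of $\mathcal I$ follows from Lemma 3.1. ∎

### 4.2. Proof of Theorem 1.4

Fix $x\in\Omega$ and $e\neq0$, and take $x_\tau=x+\tau e$. Then $L$ is admissible with $\Lambda=\lambda_1$, and $\mathcal I(\tau)=\sqrt\pi\,\phi_\mu(x_\tau)$.

If $\eta\not\equiv0$, Lemma 3.1 and Proposition 4.1 give $\partial_e^2\phi_\mu(x)>0$. If $\eta\equiv0$, then $\dot L(\cdot,0)\equiv0$. In that case
$$
\sqrt\pi\,\partial_e^2\phi_\mu(x)\ge\int_0^\infty\nu\ddot L\,ds>0
$$
by Lemma 2.3. Thus $D^2\phi_\mu>0$, and a minimum exists by Lemma 2.1. ∎

### 4.3. Proof of Theorem 1.5

The function $L(s,\tau)$ is smooth in $s$. By the eigenfunction expansion and Lemma 2.2(c), its $s$-derivatives are locally bounded, uniformly in $\tau$.

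Mollify $L$ in $\tau$. Properties (a), (b) and (c) are preserved, so the mollified functions are admissible on slightly smaller intervals. By Proposition 4.1 and dominated convergence, $\mathcal I$ is convex on $(0,1)$.

Since $L$ is convex in $\tau\in[0,1]$, we have $L(s,0+)\le L(s,0)$ and $L(s,1-)\le L(s,1)$. As $\mathcal I$ is monotone in $L$, it is convex on the closed interval as well.

For the last assertion, take concentric balls of radius $\rho$, with the pole at the centre, and put $k=\sqrt\mu$. Then $\phi_\mu=k\cot(k\rho)$. This is strictly concave in $\rho$ for $\frac\pi2<k\rho<\pi$, that is, for $\frac14\lambda_1<\mu<\lambda_1$. ∎

## 5. The zero set

### 5.1. Statement of the bounds

We now prove Theorem 1.1. After a dilation we may assume that $\mu=1$, so that $\lambda_1\ge\frac{10}3$. We write $\phi=\phi_1$ and
$$
\sigma=s^2,\qquad s_*=\tfrac34,\qquad D(x)=\int_0^{s_*}m(s)\,Y(s,x)\,ds .
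$$
Define
$$
\mathcal K=\big\{x\in\Omega:\ P(s_*,x)>\tfrac12,\ D(x)<0.39\big\}.
$$

**Lemma 5.1.** *The set $\mathcal K$ is convex and contains $\{\phi\le0\}$.*

**Proposition 5.2.** *If $x\in\mathcal K$, $e\ne0$ and $\partial_e\phi(x)=0$, then $\partial_e^2\phi(x)>0$.*

We will use the following consequence of (2.4) and $e^{9/16}s_*^{-3}<4.161$:
$$
\nu(s)\le4.161\,P(s_*,x)\,s\,e^{-\frac73(\sigma-\frac9{16})}\qquad\text{for }s\ge s_* .\tag{5.1}
$$

*Proof of Lemma 5.1.* The set $\{P(s_*,\cdot)>\frac12\}$ is convex by Lemma 2.2(d). By (2.1),
$$
D(x)=\mathbb E\int_{\min(R(x),s_*)}^{s_*}m\,ds .
$$
Since $m$ decreases on $(0,1]$, the inner integral is a convex non-increasing function of $R(x)$. As $R$ is concave, $D$ is convex. Hence $\mathcal K$ is convex.

Splitting (2.2) at $s_*$ gives
$$
\sqrt\pi\,\phi(x)=\kappa+D(x)-\int_{s_*}^\infty\nu\,ds,\qquad\kappa=\frac1{s_*}-\sum_{j\ge1}\frac{s_*^{2j-1}}{(2j-1)\,j!}.
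$$
The sum is less than $0.8292$, so $\kappa>0.504$. By (5.1),
$$
\int_{s_*}^\infty\nu\,ds\le0.892\,P(s_*,x).
$$
Therefore $\phi(x)\le0$ implies
$$
0.504+D(x)\le0.892\,P(s_*,x).
$$
This gives $P(s_*,x)>0.56$ and $D(x)\le0.388$. ∎

### 5.2. Choice of the test function

Let $x$ and $e$ be as in Proposition 5.2. We take $x_\tau=x+\tau e$ and evaluate everything at $\tau=0$. By Lemma 3.1 and the hypothesis, $\int m\dot Y\,ds=0$. Hence, for every $c\in\mathbb R$,
$$
\sqrt\pi\,\partial_e^2\phi(x)\ge\int_0^\infty m\,(\ddot Y+2c\dot Y)\,ds .\tag{5.2}
$$

On $[s_*,\infty)$ we define
$$
\eta(s)=\frac1{\nu(s)}\int_s^\infty\nu\,(\dot L-c)\,\frac{dr}r,\qquad\text{so that}\quad A\eta=\dot L-c .
$$
The value $\eta(s_*)$ is a strictly decreasing affine function of $c$. So there is a unique $c$ with $\eta(s_*)=c/4$, and we fix this $c$.

We extend $\eta$ continuously to $(0,s_*]$ by solving
$$
s(m\eta)'=cm,\qquad\text{that is,}\qquad s\eta'=b\eta+c .\tag{5.3}
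$$
On $(0,s_*]$ put
$$
q=ms\,(b\eta^2+2c\eta).
$$
We show in Appendix A that $\eta$ is bounded on $(0,s_*]$, and that
$$
q(s_*)\ge1.29\,c^2,\qquad q'\le3c^2m .\tag{5.4}
$$

### 5.3. Short times

For $s\le s_*$ we have $P>\frac12$, so Lemma 2.2(d) allows us to use (3.1) with $f=Y$. Multiply by $m$ and integrate by parts. The boundary terms at zero vanish by (2.3).

By (5.3), the terms involving $\dot Y$ under the integral cancel, and $s^2(m\eta^2)'=q$. Since $m\dot Y=\nu\dot L$ and $mY'=\nu L'$, we obtain
$$
\int_0^{s_*}m(\ddot Y+2c\dot Y)\,ds\ge T+\int_0^{s_*}qY'\,ds,\qquad T=\nu s\,(2\eta\dot L-sL'\eta^2)\Big|_{s=s_*}.
$$
One more integration by parts and (5.4) give
$$
\int_0^{s_*}m(\ddot Y+2c\dot Y)\,ds\ge T+Y(s_*)\,q(s_*)-3c^2D(x).\tag{5.5}
$$

### 5.4. Long times

On $[s_*,\infty)$ we apply Lemma 3.2, in which now $\dot L-A\eta=c$. The boundary terms at infinity vanish by (2.3) and (2.4). Moreover,
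$$
\int_{s_*}^\infty\nu\dot L\,ds=\int_{s_*}^\infty\nu\,(A\eta+c)\,ds=(\nu s\eta)(s_*)+\int_{s_*}^\infty\nu\,(\eta+c)\,ds .
$$
Adding $2c$ times this identity to the inequality of Lemma 3.2 yields
$$
\int_{s_*}^\infty m(\ddot Y+2c\dot Y)\,ds\ge-T+P(s_*)\,q(s_*)+\mathcal E,\tag{5.6}
$$
where
$$
\mathcal E=\int_{s_*}^\infty\nu\big(s^2\eta'^2+(2-6\sigma)\eta^2+2c\eta+c^2\big)\,ds .
$$

Write $\eta=\frac c4+\zeta$, so that $\zeta(s_*)=0$. Then
$$
\mathcal E=\int_{s_*}^\infty e^{-W}\Big(\zeta'^2+\Big(\frac2\sigma-6\Big)\zeta^2+3c\Big(\frac1\sigma-1\Big)\zeta+c^2\Big(\frac{13}{8\sigma}-\frac38\Big)\Big)\,ds .\tag{5.7}
$$

Let $k=\frac{81}{256}$ and $\zeta_0=\sigma-k/\sigma$. This function is increasing and vanishes at $s_*$. Since $sW'\ge\frac{14}3\sigma-3$, we find
$$
-\zeta_0''+W'\zeta_0'+\Big(\frac2\sigma-6\Big)\zeta_0\ge\frac{10}3\sigma-6+\frac{46k}{3\sigma}-\frac{2k}{\sigma^2}\ge\frac43\,\zeta_0 .
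$$
To verify the last step, multiply the difference of its two sides by $\sigma^2$. The result is
$$
2\sigma\Big(\sigma-\frac32\Big)^2+\frac{99\sigma-81}{128}.
$$
For $\sigma\ge1$ both terms are non-negative. For $\frac9{16}\le\sigma\le1$, the first is at least $\frac9{32}$ and the second is at least $-\frac15$.

We apply Lemma 3.3 with $y=s\zeta_0'/\zeta_0$. The boundary term at $s_*$ vanishes, because $\zeta=O(s-s_*)$ and $y=O((s-s_*)^{-1})$. We conclude that
$$
\int_{s_*}^\infty e^{-W}\Big(\zeta'^2+\Big(\frac2\sigma-6\Big)\zeta^2\Big)\,ds\ge\frac43\int_{s_*}^\infty e^{-W}\zeta^2\,ds .\tag{5.8}
$$

Inserting (5.8) into (5.7) and minimizing pointwise in $\zeta$ gives
$$
\mathcal E\ge c^2\int_{s_*}^\infty e^{-W}j(\sigma)\,ds,\qquad j(\sigma)=\frac1{16}\Big(-33+\frac{80}\sigma-\frac{27}{\sigma^2}\Big).
$$
The function $j$ is concave in $1/\sigma$ and positive at $\sigma=\frac9{16}$ and $\sigma=2$. Hence it is positive in between. For $\sigma\ge2$ its derivative is at least $-\frac54$, so $j\ge-\frac54(\sigma-2)$ there.

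By (5.1) and $e^{-W}=\sigma\nu$,
$$
\int_{\sqrt2}^\infty e^{-W}(\sigma-2)\,ds\le2.081\,e^{-161/48}\int_0^\infty t(t+2)\,e^{-7t/3}\,dt<0.04 .
$$
Therefore
$$
\mathcal E\ge-0.05\,c^2 .\tag{5.9}
$$

### 5.5. Proof of the main result

*Proof of Proposition 5.2.* Add (5.5) and (5.6). The terms $T$ cancel, and $Y(s_*)+P(s_*)=1$. Using (5.2), (5.4), (5.9) and $D(x)<0.39$, we obtain
$$
\sqrt\pi\,\partial_e^2\phi(x)\ge q(s_*)-3c^2D(x)+\mathcal E\ge(1.29-1.17-0.05)\,c^2=0.07\,c^2 .
$$
This is positive if $c\ne0$.

Suppose $c=0$. Then $q\equiv0$, and (5.7), (5.8) give
$$
\sqrt\pi\,\partial_e^2\phi(x)\ge\mathcal E\ge\frac43\int_{s_*}^\infty e^{-W}\eta^2\,ds .
$$
This is positive unless $\eta\equiv0$. In that remaining case, $\dot L=0$ on $[s_*,\infty)$ and $T=0$. Then (5.2) and (5.5) give
$$
\sqrt\pi\,\partial_e^2\phi(x)\ge\int_{s_*}^\infty\nu\ddot L\,ds,
$$
which is positive by Lemma 2.3. ∎

*Proof of Theorem 1.1.* Let $x,x'$ be distinct points of $\{\phi\le0\}$. By Lemma 5.1, the segment joining them lies in $\mathcal K$. By Proposition 5.2, the restriction of $\phi$ to this segment has no interior local maximum. Hence
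$$
\phi<\max\{\phi(x),\phi(x')\}\le0\quad\text{on the open segment}.
$$
So $\{\phi\le0\}$ is convex.

Proposition 5.2 also shows that every critical point in this set has positive definite Hessian. Two such points would force an interior maximum on the segment between them, which we have just excluded.

Finally, every point of $\mathcal N$ is a minimum of $\phi_{\lambda^*}$, and hence a critical point. ∎

*Proof of Corollary 1.3.* The constant $a=-\lambda^*$ is negative and satisfies $S(a)=S$. Lowering it anywhere makes the Robin function negative at $x_0$ or destroys coercivity, and in either case the infimum drops below $S$. So $a$ is critical in the sense of [FKK1].

In this situation, [FKK1] proves the following for $Q_V(x)=\int_\Omega V\,G_{\lambda^*}(x,\cdot)^2$.

- If $Q_V<0$ somewhere on $\mathcal N$, the stated limit holds with $Q^2$ replaced by the maximum of $Q_V^2$ over $\mathcal N\cap\{Q_V<0\}$. Almost minimizers concentrate, along subsequences, at points where this maximum is attained.
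- If $Q_V>0$ on $\mathcal N$, then $S(a+\epsilon V)=S$ for small $\epsilon>0$.

By Theorem 1.1, $\mathcal N=\{x_0\}$, and the corollary follows. ∎

## Appendix A. Some computations

We prove (5.4) and the boundedness of $\eta$ on $(0,s_*]$. If $c=0$, then $\eta=q=0$ on this interval. By homogeneity we may therefore assume $c=1$, so that
$$
s\eta'=2(1-\sigma)\eta+1,\qquad\eta(s_*)=\tfrac14 .\tag{A.1}
$$

*The value at $s_*$.* We have
$$
q(s_*)=\frac43\,e^{9/16}\Big(\frac78\cdot\frac1{16}+\frac12\Big)>1.29 .
$$

*Bounds on $\eta$.* Wherever $\eta\ge0$, (A.1) gives $s\eta'\ge1$. So $\{\eta>0\}$ is an interval ending at $s_*$. On it,
$$
\eta\le\frac14+\frac12\log\frac{16\sigma}9\le\frac89\sigma-\frac14\le\frac14 .\tag{A.2}
$$
For $\frac12\le\sigma\le\frac9{16}$ we have $s\eta'\le\frac54$, and hence $\eta\ge\frac14-\frac58\log\frac98>0$.

If $\eta=-1$ at a point with $\sigma<\frac12$, then $s\eta'=2\sigma-1<0$ there. This is impossible at the largest such point. Thus $-1<\eta\le\frac14$ on $(0,s_*]$.

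*The derivative of $q$.* Using (A.1) and $(ms)'=(2\sigma-1)m$, we find
$$
\frac{q'}m=2+(6-4\sigma)\,\eta+2(3-\sigma)(1-2\sigma)\,\eta^2 .
$$
We must show that the last two terms add up to at most $1$. There are three cases.

- If $-1<\eta\le0$, their sum is at most $(6-4\sigma)(\eta+\eta^2)\le0$.
- If $\eta>0$ and $\sigma\ge\frac12$, the quadratic term is non-positive. By (A.2), the linear term is at most $(6-4\sigma)(\frac89\sigma-\frac14)$. This expression increases on $[0,\frac9{16}]$ and equals $\frac{15}{16}$ at the right endpoint.
- If $\eta>0$ and $\sigma\le\frac12$, then (A.2) gives $\sigma>\frac9{32}$ and $\eta\le\frac7{36}$. The linear term is at most $\frac79$, and the quadratic term is at most $6\cdot\frac7{16}\cdot(\frac7{36})^2<\frac1{10}$.

In every case $q'\le3m$. This proves (5.4).
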